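\documentclass{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\Id}{\mathbb I}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
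\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\title{Global weak solutions for spherical bubbles in a compressible viscous fluid with adiabatic exponent above $19/16$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider finitely many spherical bubbles which translate, rotate and dilate in an isentropic compressible viscous fluid, with no slip at the interfaces. Lespagnol and Hillairet constructed weak solutions for a short time when all adiabatic exponents exceed $3/2$. We construct solutions for all times, in any bounded domain of $\R^3$, for a fluid exponent $\gamma_f>19/16$ and bubble exponents $\gamma_i\ge1$. The bubbles never collapse, and they may collide. The whole weak formulation holds, with one exception that cannot occur with fewer than five bubbles: while a cluster contains a group of bubbles each touching four others of the group, its dilation equation is only obtained as an inequality. The main ingredient is a higher integrability estimate for the kinetic energy up to a moving no-slip interface, which remains valid in the cusps between bubbles.
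\end{abstract}

\tableofcontents

\section{Introduction}

We study the model of \cite{HMS,LH}. A bounded domain $\Omega\subset\R^3$ contains $m$ bubbles, which are disjoint open balls $\cB_i(t)=B(x_i(t),R_i(t))$. The fluid fills $\cF(t)=\Omega\setminus\bigcup_i\overline{\cB_i(t)}$, where its density $\rho$ and velocity $u$ satisfy
\begin{equation}\label{eq:NS}
\partial_t\rho+\dv(\rho u)=0,\qquad
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p=\dv\bS(u)-\rho g .
\end{equation}
The pressure and the viscous stress are
\[
p=a_f\rho^{\gamma_f},\qquad
\bS(u)=\mu_f\Big(\nabla u+\nabla u^\top-\frac23\dv u\,\Id\Big)+\nu_f\dv u\,\Id,
\]
with $a_f,\mu_f>0$ and $\nu_f\ge0$. We write $\gamma=\gamma_f$ and $\lambda=\frac43\mu_f+\nu_f$.

Bubble $i$ has a constant mass $m_i>0$ and the uniform density $\rho_i=m_i/|\cB_i|$. Its velocity is
\begin{equation}\label{eq:ui}
u_i=\dot x_i+\omega_i\times(x-x_i)+\frac{\dot R_i}{R_i}(x-x_i).
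\end{equation}
At each time this field belongs to
\[
\cS=\{x\mapsto V+\omega\times x+cx\;:\;V,\omega\in\R^3,\ c\in\R\}.
\]
Gas pressure, surface tension and bulk viscosity combine into
\[
\pi_i=a_i\rho_i^{\gamma_i}-\frac{\kappa_i}{R_i}-\nu_i\dv u_i,\qquad a_i>0,\quad\kappa_i,\nu_i\ge0 .
\]
With $\sigma=(x-x_i)/R_i$, the seven equations of motion of the bubble state that, for all $\psi\in\cS$,
\begin{equation}\label{eq:newton}
\frac{\mathrm d}{\mathrm dt}\int_{\cB_i}\rho_iu_i\cdot\psi
=\int_{\cB_i}\Big[\Big(\frac13\rho_i|u_i|^2+\pi_i\Big)\dv\psi-\rho_ig\cdot\psi\Big]
+\int_{\partial\cB_i}(\bS(u)-p\Id)\sigma\cdot\psi .
\end{equation}
The boundary conditions are $u=u_i$ on $\partial\cB_i$ and $u=0$ on $\partial\Omega$.

\subsection{Weak formulation}

We extend $u$ by $u_i$ in $\cB_i$ and by $0$ outside $\Omega$. We extend the fluid density $\rho$ by $0$ outside $\cF$. The initial data are disjoint open balls $\cB_{i,0}\subset\Omega$, fields $u_{i,0}\in\cS$, and a fluid density and momentum such that
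\begin{equation}\label{eq:data}
0\le\rho_0\in L^\gamma(\Omega),\qquad \rho_0=0\text{ on }\bigcup_i\cB_{i,0},\qquad
q_0=0\text{ on }\{\rho_0=0\},\qquad \frac{|q_0|^2}{\rho_0}\one_{\rho_0>0}\in L^1(\Omega).
\end{equation}
The initial balls may touch each other and $\partial\Omega$. The potential energy of a bubble is
\[
U_i(R_i)=\frac{a_im_i}{\gamma_i-1}\rho_i^{\gamma_i-1}+2\pi\kappa_iR_i^2,
\]
where the first term is replaced by $a_im_i\log\rho_i$ if $\gamma_i=1$. The energy, the dissipation and the power of gravity are
\begin{gather*}
E=\int_\Omega\Big(\frac12\rho|u|^2+\frac{a_f\rho^\gamma}{\gamma-1}\Big)
+\sum_i\Big(\frac12\int_{\cB_i}\rho_i|u_i|^2+U_i(R_i)\Big),\\
\mathcal D=\int_{\cF}\bS(u):\nabla u+\sum_i\nu_i|\cB_i|(\dv u_i)^2,\qquad
\mathcal G=-\int_\Omega\rho g\cdot u-\sum_i\int_{\cB_i}\rho_ig\cdot u_i .
\end{gather*}
We denote by $E(0)$ the energy of the data.

As in \cite{LH}, the space $\cT$ of test functions consists of the fields $\varphi\in C_c^\infty([0,\infty)\times\Omega;\R^3)$ which, for each $i$, coincide near $\{(t,x):x\in\overline{\cB_i(t)}\}$ with some $\varphi_i\in C_c^\infty([0,\infty);\cS)$. We set
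\begin{align*}
\cN(\varphi)={}&\int_0^\infty\!\!\int_{\cF}\Big[\rho u\cdot\partial_t\varphi+\big(\rho u\otimes u+p\Id-\bS(u)\big):\nabla\varphi-\rho g\cdot\varphi\Big]+\int_\Omega q_0\cdot\varphi(0)\\
&+\sum_i\int_0^\infty\!\!\int_{\cB_i}\Big[\rho_iu_i\cdot\partial_t\varphi_i+\Big(\frac13\rho_i|u_i|^2+\pi_i\Big)\dv\varphi_i-\rho_ig\cdot\varphi_i\Big]
+\sum_i\int_{\cB_{i,0}}\rho_i(0)u_{i,0}\cdot\varphi_i(0).
\end{align*}

\begin{definition}\label{def:sol}
A triple $(\{\cB_i\},\rho,u)$ defined on $[0,\infty)$ is a \emph{bounded energy motion} if the following holds for every $T>0$.
\begin{itemize}
\item The functions $x_i$ and $R_i>0$ are Lipschitz on $[0,T]$, and $\omega_i\in L^\infty(0,T)$. The open balls $\cB_i(t)$ are disjoint and contained in $\Omega$, and $\cB_i(0)=\cB_{i,0}$.
\item $u\in L^2(0,T;H^1_0(\Omega))$, and $u$ is given by \eqref{eq:ui} in $\cB_i$.
\item $0\le\rho\in L^\infty(0,T;L^\gamma)$ vanishes outside $\cF$, and
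\begin{equation}\label{eq:ren}
\partial_tb(\rho)+\dv(b(\rho)u)=(b(\rho)-\rho b'(\rho))\dv u,\qquad b(\rho)|_{t=0}=b(\rho_0),
\end{equation}
weakly on $[0,T)\times\R^3$, for $b(\rho)=\rho$ and for every $b\in C^1([0,\infty))$ with compactly supported derivative.
\item $E(t)+\int_0^t\mathcal D\le E(0)+\int_0^t\mathcal G$ for almost every $t$.
\end{itemize}
It is a \emph{bounded energy weak solution} on $[0,T_*)$, where $T_*\le\infty$, if moreover $\cN(\varphi)=0$ for all $\varphi\in\cT$ supported in $\{t<T_*\}$.
\end{definition}

\begin{remark}
This is the notion of solution of \cite{LH}, written with the fluid density instead of the total density $\rho+\sum_i\rho_i\one_{\cB_i}$. The total density also satisfies \eqref{eq:ren}, because its summands do and live on disjoint sets. We have fixed the sign of gravity and the constant in the surface energy so that they agree with \eqref{eq:NS} and \eqref{eq:newton}. We use the customary class of functions $b$. By truncation, \eqref{eq:ren} extends to $|b(\rho)|+\rho|b'(\rho)|\le C(1+\rho^{\gamma/2})$; we do not claim the faster growth listed in \cite{LH} for $\gamma>3/2$.
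\end{remark}

At a given time, join two bubbles by an edge if they touch. A connected component of this graph is a \emph{cluster}. A cluster is \emph{jammed} if it contains a nonempty set of bubbles, each of which touches at least four other bubbles of that set. This requires at least five bubbles and ten simultaneous contacts.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^3$ be any bounded domain, and let $g\in L^\infty((0,T)\times\Omega)$ for all $T$. Assume $\gamma_f>9/8$, $\gamma_i\ge1$ and \eqref{eq:data}. There is a bounded energy motion on $[0,\infty)$ with the following properties.
\begin{enumerate}
\item[(a)] On each interval $[0,T]$, the radii are bounded below by a positive constant which depends only on $T$ and the data.
\item[(b)] If $\gamma_f>19/16$, then $\cN(\varphi)=0$ for every $\varphi\in\cT$ such that, for each $i$, $\dv\varphi_i(t)=0$ at almost every time at which bubble $i$ belongs to a jammed cluster.
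\item[(c)] In all cases, $\cN(\varphi)\le0$ for every $\varphi\in\cT$ with $\dv\varphi_i\ge0$ for all $i$. In particular, $\cN(\varphi)=0$ if all the $\varphi_i$ are rigid.
\end{enumerate}
Consequently, for $\gamma_f>19/16$ and $m\le4$, there is a bounded energy weak solution on $[0,\infty)$. For $\gamma_f>19/16$ and any $m$, the motion is a bounded energy weak solution on every interval $[0,T_*)$ in which jamming occurs only at a negligible set of times.
\end{theorem}

For separated initial bubbles and any $m$, this gives a weak solution at least until the first collision. Collapse is excluded, and the solution passes through contacts with the wall and through all collisions that do not create a jammed cluster. The range of exponents includes air, $\gamma=7/5$, in both phases.

Two cases are left open. The dilation equation is obtained only as the inequality (c) when $9/8<\gamma_f\le19/16$, and also for jammed clusters. We do not claim that $19/16$ is optimal. Note also that fields of $\cT$ agree on touching bubbles and vanish on a bubble touching the wall. Hence, as for rigid bodies \cite{F03}, the formulation prescribes no rebound law.

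\subsection{State of the art and discussion}

The closest result is that of Lespagnol and Hillairet \cite{LH}. It gives weak solutions on a short interval without collision or collapse, for smooth $\Omega$ and $\gamma_f,\gamma_i>3/2$. Burtea and G\'erard-Varet \cite{BGV} treat a different bubble model, in an incompressible liquid, until collision. For rigid bodies and $\gamma>3/2$, Feireisl \cite{F03} proved global existence regardless of collisions.

For the fluid alone, the theory of Lions \cite{Lions} and of Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP} covers $\gamma>3/2$. Two recent preprints go below this exponent. Hong, Peng and Zhu \cite{HPZ} reach $\gamma>4/3$, starting from Serre's compensated integrability \cite{Serre}. Liu and Zhang \cite{LZ} reach $\gamma>9/8$ in $\R^3$. They use a projected determinant estimate which tolerates an $L^2$ stress, and deduce a fractional Sobolev bound on the momentum. Our Propositions~\ref{prop:compact} and \ref{prop:interior} are local versions of their results. We prove them in the form needed here and claim no novelty for them.

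Interior estimates would be enough for rigid bodies, because the symmetric gradient of a test function vanishes near a body. Near a bubble it is a nonzero multiple of the identity. The dilation equation therefore detects any concentration of pressure or kinetic energy on the interface, and any oscillation of the bubble velocities. For elastic structures, pressure concentration on the interface is excluded in \cite{BS} for $\gamma>12/7$, and a pressure defect at contact remains in \cite{KMT}.

We deal with these three effects as follows. First, a bubble can always shrink, and this opens all its gaps at once. Testing with this motion bounds the normal force, also in cusps. The test field is related to those used for the pressure in \cite{Kuk} and for the drag in \cite{Hil}; letting its thickness vary gives a better bound on sparse families of boxes. Second, we combine this bound with anisotropic determinant estimates and a stopping time argument, and obtain higher integrability of $\rho|u|^2$ up to the interface. This is the only step that needs $\gamma>19/16$. Third, the bubble velocities are compact when the no-sliding conditions at the contact points are independent, which is the case in a cluster that is not jammed.

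Section~\ref{sec:approx} introduces two levels of approximation. Section~\ref{sec:compact} contains a compactness result used at both levels, and Section~\ref{sec:exist} constructs the approximate solutions. The non-concentration estimates are proved in Section~\ref{sec:est}, and Theorem~\ref{thm:main} in Section~\ref{sec:main}.

\section{Approximate solutions}\label{sec:approx}

The $\delta$-level adds an artificial pressure and a repulsive potential. For $0<\delta<1/2$, let
\[
p_\delta=a_f\rho^\gamma+\delta\rho^\beta,\qquad\beta=\max\{8,2\gamma\}.
\]
Multiply the initial radii by $1-\delta$, keeping the centres, the masses and the fields $u_{i,0}$. Choose a smooth domain $\Omega_\delta\Subset\Omega$ which contains these closed balls and all points of $\Omega$ at distance at least $\delta$ from $\partial\Omega$. Multiply $\rho_0$ and $q_0$ by the indicator function of $\Omega_\delta\cap\{\rho_0^{2\beta}\le1/\delta\}$. For disjoint closed balls in $\Omega_\delta$, set
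\[
W=c_\delta\Big(\sum_{i<j}\log\frac{\diam\Omega}{|x_i-x_j|-R_i-R_j}
+\sum_i\int_{\R^3\setminus\Omega_\delta}\frac{\mathrm dy}{(|y-x_i|-R_i)^4}\Big),
\]
where $c_\delta\in(0,\delta]$ is so small that $W\le\delta$ initially. This function is smooth and nonnegative, blows up at any contact, and satisfies
\begin{equation}\label{eq:Wsign}
|\nabla_{x_i}W|\le\partial_{R_i}W .
\end{equation}
Its derivative when bubble $i$ moves with velocity $\psi\in\cS$ is
\[
W_i[\psi]=\nabla_{x_i}W\cdot\psi(x_i)+\tfrac13R_i\,\partial_{R_i}W\,\dv\psi .
\]
Let $E_\delta=E+W+\frac{\delta}{\beta-1}\int\rho^\beta$. Let $\cN_\delta$ be the functional $\cN$ with the pressure $p_\delta$ and the modified domain and data. By construction, $E_\delta(0)\to E(0)$ as $\delta\to0$.

\begin{proposition}\label{prop:delta}
For each $\delta$ there is a bounded energy motion in $\Omega_\delta$, with the modified data and with $E_\delta$ in place of $E$, such that
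\begin{equation}\label{eq:mom-delta}
\cN_\delta(\varphi)=\sum_i\int_0^\infty W_i[\varphi_i]\dd t
\end{equation}
for every Lipschitz field $\varphi$, compactly supported in $[0,\infty)\times\Omega_\delta$, whose restriction to $\cB_i(t)$ is a field $\varphi_i(t)\in\cS$ for all $i$ and $t$.
\end{proposition}

The trace-free symmetric gradient of $u$ vanishes in the bubbles, so integration by parts over $\Omega$ gives $\mathcal D\ge\mu_f\|\nabla u\|_{L^2}^2$. Since $\gamma_i\ge1$, the function $U_i$ is bounded below on $(0,\diam\Omega]$ and tends to $+\infty$ at $0$. Gronwall's lemma therefore gives, on $(0,T)$ and uniformly in $\delta$,
\begin{equation}\label{eq:bounds}
\int(\rho+\rho|u|^2+p_\delta)\dd x+\sum_i\big(|\dot x_i|+|\dot R_i|+|\omega_i|\big)\le C_T,\qquad
\int_0^T\|\nabla u\|_{L^2}^2\dd t\le C_T,\qquad R_i\ge R_T>0 .
\end{equation}

At the $n$-level, $\delta$ is fixed, the fluid fills all of $\Omega_\delta$, and the no-slip condition is replaced by stiff springs on the spheres. Interface penalization and time splitting are used in a similar way in \cite{FKNNS,KMN}. Let $\eta_r$ be a radial mollifier which is positive exactly on $B(0,r)$. For $\sigma$ in the unit sphere $S^2$, put
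\[
X_i(t,\sigma)=x_i(t)+R_i(t)\sigma,\qquad
\xi_i(t,\sigma)=\int_0^t(\eta_{1/n}*u-u_i)(t',X_i(t',\sigma))\dd t' .
\]
Let $\bar\xi_i(t)=\xi_i(kn^{-3})$ for $kn^{-3}\le t<(k+1)n^{-3}$. The $n$-level problem is the following.
\begin{itemize}
\item The pair $(\rho,u)$ solves \eqref{eq:NS} and \eqref{eq:ren} in $\Omega_\delta$, with $u=0$ on $\partial\Omega_\delta$, the pressure $p_\delta$, and the additional force
\[
f=-n\sum_i\int_{S^2}\bar\xi_i\,\eta_{1/n}(x-X_i)\dd\sigma .
\]
\item The bubbles solve \eqref{eq:ui}--\eqref{eq:newton}, with $\nu_i$ replaced by $\nu_i-\nu_f$ and the surface integral replaced by
\[
n\int_{S^2}\bar\xi_i\cdot\psi(X_i)\dd\sigma-W_i[\psi].
\]
\end{itemize}

\begin{proposition}\label{prop:n}
For large $n$ this problem has a global weak solution. On $(0,T)$, the quantities $E_\delta$, $n\|\xi_i\|_{L^2(S^2)}^2$ and $\int_0^T\|\nabla u\|_{L^2}^2$ are bounded independently of $n$, and for almost every $t<T$,
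\begin{equation}\label{eq:energy-n}
E_\delta(t)+\frac n2\sum_i\|\xi_i(t)\|_{L^2}^2
+\int_0^t\Big(\int_{\Omega_\delta}\bS(u):\nabla u+\sum_i(\nu_i-\nu_f)|\cB_i|(\dv u_i)^2\Big)
\le E_\delta(0)+\int_0^t\mathcal G+\frac{C_T}{n}.
\end{equation}
\end{proposition}

\section{A local compactness result}\label{sec:compact}

A \emph{cylinder} is the product of a time interval and a ball. The next proof follows \cite[Section 2]{LZ}, which builds on \cite{Lions,FNP}.

\begin{proposition}\label{prop:compact}
Let $\gamma>1$ and $p_k=a_f\rho_k^\gamma+\delta_k\rho_k^\beta$, where $\delta_k$ is constant or tends to $0$. Let $p_\infty$ be the limiting pressure law. Suppose that $(\rho_k,u_k)$ vanish outside $\Omega$ and solve \eqref{eq:ren} with initial densities converging in $L^1$. Suppose that $\rho_k|u_k|^2+p_k$ is bounded in $L^\infty(0,T;L^1)$ and $u_k$ is bounded in $L^2(0,T;H^1(\R^3))$.

Let $\cO\subset(0,T)\times\Omega$ be open, with $\rho_k\to0$ almost everywhere outside $\cO$. Assume that on each cylinder $\cC\Subset\cO$, for large $k$, the momentum equation in \eqref{eq:NS} holds with pressure $p_k$, and that
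\begin{equation}\label{eq:frac}
\one_\cC\,\rho_k|u_k|\ \text{ is bounded in }L^2(0,T;H^{-1+\theta}(\R^3))\text{ for some }\theta\in(0,1).
\end{equation}
Then, along a subsequence, $\rho_k\to\rho$ in $L^1$, $u_k\rightharpoonup u$ in $L^2H^1$, $\rho_ku_k\rightharpoonup\rho u$ in $L^1$, and $(\rho,u)$ solves \eqref{eq:ren}. Moreover $p_k\to p_\infty(\rho)$ in $L^1_{\rm loc}(\cO)$, and $\rho_ku_k\otimes u_k\to\rho u\otimes u$ in the sense of distributions on $\cO$.
\end{proposition}

\begin{proof}
Let $\cA=\nabla\Delta^{-1}$ and $\cR=\nabla^2\Delta^{-1}$. Let $T_L(y)=LT_1(y/L)$, where $T_1$ is smooth, concave, equal to $y$ on $[0,1]$ and constant on $[3,\infty)$. Bars denote weak limits. We use two known facts. By \cite[Theorem 10.28]{FN},
\begin{equation}\label{eq:comm}
\|v\,\cR_{ab}f-\cR_{ab}(vf)\|_{H^{1-3/l}}\le C\|v\|_{H^1}\|f\|_{L^l},\qquad3<l<\infty .
\end{equation}
By \cite[Lemma 3.8]{FN}, a weak $L^1\times L^2H^1$ limit of renormalized solutions is renormalized if, for some $e>2$,
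\begin{equation}\label{eq:osc}
\sup_L\limsup_k\|T_L(\rho_k)-T_L(\rho)\|_{L^e}<\infty .
\end{equation}
Initial data are included by extending $(\rho_k,u_k)$ by $(\rho_k(0),0)$ for $t<0$.

\emph{Step 1: momentum and convection.} Extract weak limits $\rho,u,q$ of $\rho_k$, $u_k$ and $q_k=\rho_ku_k$; the last sequence is bounded in $L^\infty L^{2\gamma/(\gamma+1)}$. By \eqref{eq:ren}, $T_L(\rho_k)\to\overline{T_L}$ in $C_{\rm weak}([0,T];L^l)$ for all finite $l>1$. Hence $T_L(\rho_k)u_k\rightharpoonup\overline{T_L}u$. Since $\|q_k-T_L(\rho_k)u_k\|_{L^1}\le CL^{(1-\gamma)/2}$ and $\overline{T_L}\uparrow\rho$, we obtain $q=\rho u$.

Fix $\cC\Subset\cO$, $0\le\zeta\in C_c^\infty(\cC)$ and $l>3/\theta$. Taking absolute values is bounded on $H^{1-\theta}$, so \eqref{eq:frac} gives
\begin{equation}\label{eq:pair}
\iint_\cC|q_k||w|\le C\|w\|_{L^2H^{1-\theta}},
\end{equation}
and the same holds for $q$. The momentum equation and the Aubin--Lions lemma give $\zeta q_k\to\zeta q$ strongly in $L^2H^{-1+3/l}$. Pairing with $u_k$ identifies the convective term.

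\emph{Step 2: pressure.} Consider one member of the sequence and omit its index. Let $f\in L^\infty$ and $G\in L^2$ have bounded support and satisfy $\partial_tf+\dv(fu)=G$. The test function $\zeta\cA f$ gives
\begin{equation}\label{eq:flux}
\begin{aligned}
\iint\zeta(p-\lambda\dv u)f={}&-\iint\zeta q\cdot\big((\cR f)u-\cR(fu)+\cA G\big)
+2\mu_f\iint u\cdot\big(f\nabla\zeta-(\cR f)\nabla\zeta\big)\\
&-\iint\big[q\,\partial_t\zeta+(\rho u\otimes u+p\Id-\bS(u))\nabla\zeta-\zeta\rho g\big]\cdot\cA f .
\end{aligned}
\end{equation}
To justify this, mollify $f$ in space. By the commutator lemma of \cite{DL}, the mollified function solves the same transport equation, with a source converging to $G$ in $L^2L^{2l/(l+2)}$. The operator $\cA$ maps functions of $L^{2l/(l+2)}$ with bounded support into $H^{1-3/l}_{\rm loc}$. Hence \eqref{eq:comm} and \eqref{eq:pair} allow us to remove the mollification.

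Take $f=(1+T_L(\rho_k))^{1/l}-1$. Then $f$ is bounded in $L^\infty L^l$ and $G$ in $L^2L^{2l/(l+2)}$, uniformly in $k$ and $L$, and $\cA f$ is uniformly bounded. All terms of \eqref{eq:flux} other than $\iint\zeta pf$ are therefore bounded. Letting $L\to\infty$ gives $\iint\zeta p_k\rho_k^{1/l}\le C$. So $p_k$ is locally equi-integrable in $\cO$, and $p_k-p_\infty(\rho_k)\to0$ in $L^1_{\rm loc}(\cO)$. The limit solves the momentum equation in $\cO$ with the pressure $\overline p$, and thus also satisfies \eqref{eq:flux}.

\emph{Step 3: effective viscous flux.} Apply \eqref{eq:flux} to $f_k=T_L(\rho_k)$, and to the limit with $f=\overline{T_L}$. The potentials $\cA f_k$ converge locally uniformly, while $f_k$ and $\cR f_k$ converge strongly in $L^2H^{-1}_{\rm loc}$. Together with \eqref{eq:comm}, this shows that the bracket multiplying $\zeta q_k$ converges weakly in $L^2H^{1-3/l}_{\rm loc}$ to the corresponding bracket for the limit. By Step 1 the right-hand sides converge. Hence
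\[
\overline{p\,T_L}-\overline p\;\overline{T_L}=\lambda\big(\overline{T_L\dv u}-\overline{T_L}\dv u\big)\quad\text{in }\cO .
\]
Convexity gives $\overline p\ge p_\infty(\rho)$ and $\overline{T_L}\le T_L(\rho)$. Also $(p_\infty(y)-p_\infty(y'))(T_L(y)-T_L(y'))\ge a_f|T_L(y)-T_L(y')|^{\gamma+1}$. Therefore
\begin{equation}\label{eq:cov}
a_f\,\overline{|T_L(\rho_k)-T_L(\rho)|^{\gamma+1}}\le\lambda\big(\overline{T_L\dv u}-\overline{T_L}\dv u\big)
\end{equation}
in $\cO$. Outside $\cO$ both sides vanish almost everywhere.

\emph{Step 4: density.} The integral of the right-hand side of \eqref{eq:cov} is
\[
\lambda\lim_k\iint\big(T_L(\rho_k)-T_L(\rho)\big)\dv(u_k-u).
\]
H\"older's inequality gives \eqref{eq:osc} with $e=\gamma+1$, so $(\rho,u)$ solves \eqref{eq:ren}. The function $b_L(y)=y\int_1^yT_L(y')y'^{-2}\dd y'$ is affine for large $y$, and is admissible in \eqref{eq:ren} after approximation near $0$. Subtracting the integrated equations and using \eqref{eq:cov}, we find
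\[
\int\big(\overline{b_L}-b_L(\rho)\big)(t)\le\int_0^t\!\!\int\big(T_L(\rho)-\overline{T_L}\big)\dv u .
\]
As $L\to\infty$, $T_L(\rho)-\overline{T_L}$ tends to $0$ in $L^1$ and is bounded in $L^{\gamma+1}$, so it tends to $0$ in $L^2$. Thus $\overline{\rho\log\rho}=\rho\log\rho$. Strict convexity gives $\rho_k\to\rho$ in $L^1$, and Step 2 gives the convergence of the pressure.
\end{proof}

\section{Existence proofs of the approximate solutions}\label{sec:exist}

Around bubble $i$ we use, here and in the rest of the paper, the coordinates $(z,\sigma)$ defined by
\[
x=x_i(t)+(R_i(t)+z)\sigma,\qquad\sigma\in S^2 .
\]

\subsection{Existence for the penalized problem}

\begin{proof}[Proof of Proposition~\ref{prop:n}]
We use the following result from \cite[Chapter 7]{NS}. Consider \eqref{eq:NS} with pressure $p_\delta$ in a smooth bounded domain, with the no-slip condition, finite energy data, bounded $g$, and an additional bounded force $f$. On any bounded time interval there is a weak solution with $u\in L^2H^1_0$, $\rho\in C_{\rm weak}L^\beta$ and $\rho u\in C_{\rm weak}L^{2\beta/(\beta+1)}$. It satisfies the continuity equation on $\R^3$ and the energy inequality from the initial time. By lower semicontinuity this inequality holds at every time, so such solutions can be concatenated. They satisfy \eqref{eq:ren} by \cite{DL}, since $\beta\ge2$.

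On each time step $\bar\xi_i$ is known. We first solve the Carath\'eodory differential system for the bubbles. Its energy identity is obtained by taking $\psi=u_i(t)$. Both $|\cB_i|(\dv u_i)^2$ and $\sup_\sigma|u_i(X_i)|^2$ are at most $C\int_{\cB_i}\rho_i|u_i|^2$. Hence the energy of the bubbles, including $W$, stays finite, and there is neither contact nor collapse during the step. The force $f$ is then known and bounded. We solve for the fluid and update $\xi_i$.

The total power of the springs attached to bubble $i$ is
\[
-n\int_{S^2}\bar\xi_i\cdot\partial_t\xi_i=-\frac n2\frac{\mathrm d}{\mathrm dt}\|\xi_i\|_{L^2}^2+n\int_{S^2}(\xi_i-\bar\xi_i)\cdot\partial_t\xi_i .
\]
Since $\|\eta_{1/n}*u\|_{L^\infty}\le C\sqrt n\,\|\nabla u\|_{L^2}$, the time integral of the last term is at most
\[
n^{-2}\int_0^t\|\partial_t\xi_i\|_{L^2}^2\le\frac Cn\int_0^t\Big(\|\nabla u\|_{L^2}^2+\int_{\cB_i}\rho_i|u_i|^2\Big).
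\]
Add the energy balances of the fluid and the bubbles. For large $n$ the gradient term is absorbed by the dissipation. Gronwall's lemma gives the stated bounds, and then \eqref{eq:energy-n}.
\end{proof}

\subsection{High penalization limit}

\begin{proof}[Proof of Proposition~\ref{prop:delta}]
We let $n\to\infty$ along a diagonal subsequence in $T$. On $[0,T]$ the radii and all gaps are bounded below independently of $n$. The centres and radii converge uniformly, and $u_i^n\rightharpoonup u_i$ weakly-$*$ in $L^\infty(0,T;\cS)$. Let $\cO$ be $(0,T)\times\Omega_\delta$ with the limiting spheres removed. The spring force vanishes on each compact subset of $\cO$ for large $n$, and $\rho_nu_n$ is bounded in $L^2L^2$. So Proposition~\ref{prop:compact} applies.

\emph{Step 1: coupling.} For $v\in H^1(\R^3)$, the function $(\eta_{1/n}*v)(x_i^n+R_i^n\,\cdot)-v(x_i+R_i\,\cdot)$ has norm $o(1)\|v\|_{H^1}$ in $L^2(B(0,2))$ and norm $O(1)\|v\|_{H^1}$ in $H^1(B(0,2))$. Its trace on $S^2$ is therefore $o(1)\|v\|_{H^1}$ in $L^2$. Hence $\partial_t\xi_i^n\rightharpoonup(u-u_i)(X_i)$. As $\xi_i^n\to0$, we obtain $u=u_i$ on $\partial\cB_i$.

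Test the limiting continuity equation with $\min\{1,(-z)_+/s\}$. The function $\partial_tz+u\cdot\nabla z$ has zero trace on $\{z=0\}$. By Poincar\'e's inequality in the layer $\{-s<z<0\}$, the flux term is bounded by the product of the $L^2$ norms of $\rho$ and of $C(1+|u|+|\nabla u|)$ over that layer. This tends to $0$ with $s$, so $\rho=0$ in $\cB_i$. The limiting momentum equation in $\cB_i$ is then $\dv\bS(u)=0$. Uniqueness for this elliptic system gives $u=u_i$ in $\cB_i$.

\emph{Step 2: pressure near the spheres.} In the coordinates of $\cB_i^n$, test the fluid equation with
\[
\chi(t)\,\zeta(z)\max\{-1,\min\{z/s,1\}\}\,\sigma .
\]
Here $0\le\chi\in C_c^\infty(0,T)$, and $\zeta$ is a fixed cutoff with small support, equal to $1$ near $0$. Up to bounded terms, inertia and pressure contribute
\[
\frac1s\iint_{|z|<s}\chi\big[p_\delta+\rho\,(u\cdot\sigma)(u\cdot\sigma+\partial_tz)\big]
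\ge\frac1s\iint_{|z|<s}\chi\,(p_\delta-C\rho)\ge\frac1{2s}\iint_{|z|<s}\chi\,p_\delta-C .
\]
The viscous term is $O(s^{-1/2})$. The mollified test function is $O(1/(ns))$ on the sphere, so the springs contribute $O(n^{-1/2}s^{-1})$. Thus $\iint_{|z|<s}\chi p_\delta\le C(s^{1/2}+n^{-1/2})$. Together with the $L^\infty L^1$ bound, this shows that the pressure converges in $L^1_{\rm loc}([0,\infty)\times\Omega_\delta)$. The convective term converges weakly in the same space, because it is bounded in $L^\infty L^1\cap L^1L^2$.

\emph{Step 3: bubble velocities.} Let $\psi\in\cS$. Let $\zeta_s$ be a Lipschitz cutoff, equal to $1$ within distance $s$ of the limiting ball $\cB_i(t)$ and to $0$ beyond distance $2s$. Add the fluid equation tested with $\zeta_s\psi$ to the bubble equation. For small $s$ and large $n$ the spring forces cancel, since mollification preserves affine fields. Hence
\[
\int_{\cB_i^n}\rho_i^nu_i^n\cdot\psi+\int\rho_nu_n\cdot\zeta_s\psi
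\]
is bounded in $H^1(0,T)$. The $L^2(0,T)$ norm of the second integral is at most $C(\iint\rho_n\zeta_s)^{1/2}$. By Step 1 this vanishes as $n\to\infty$ and then $s\to0$. So the first integral is precompact in $L^2(0,T)$. Inverting the Gram matrix of $\cS$ gives $u_i^n\to u_i$ in $L^2(0,T;\cS)$.

\emph{Step 4: conclusion.} We can now pass to the limit in the sum of the equations, for Lipschitz $\varphi$ equal to $\varphi_i$ in a neighbourhood of each bubble. Since $\bS(u)=\nu_f\dv u_i\,\Id$ in $\cB_i$, the coefficient $\nu_i$ is restored, and we obtain \eqref{eq:mom-delta}. For general $\varphi$, use $\varphi+\sum_i\zeta_s(\varphi_i-\varphi)$, with one cutoff for each bubble. These fields are uniformly Lipschitz and their derivatives converge almost everywhere as $s\to0$, so dominated convergence applies. The energy inequality follows from \eqref{eq:energy-n}, Step 3 and lower semicontinuity.
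\end{proof}

\section{Non-concentration estimates}\label{sec:est}

In this section we fix $T$, consider the solution of Proposition~\ref{prop:delta}, and write $p=p_\delta$. Constants may depend on \eqref{eq:bounds} and on the fixed parameters, intervals and cylinders. They never depend on $\delta$.

\subsection{The normal force on a bubble}

Let $x$ lie outside $\cB_i$ and $\cB_j$, at distances $d_i$ and $d_j$ from them, and let $n_i=(x-x_i)/|x-x_i|$. The balls of radius $R_T$ centred at $x-(d_i+R_T)n_i$ and $x-(d_j+R_T)n_j$ are disjoint. Hence $2-|n_i-n_j|\le(d_i+d_j)/R_T$, and
\begin{equation}\label{eq:normals}
|n_i+n_j|^2\le4(d_i+d_j)/R_T .
\end{equation}
Fix $0<h_0\le R_T/100$. By \eqref{eq:normals}, no point outside the open balls is within distance $h_0$ of three of them.

In the coordinates of bubble $i$, let $h_{ij}(t,\sigma)$ be the minimum of $h_0$ and the first height $z$ at which the ray of direction $\sigma$ meets $\overline{\cB_j}$. Set
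\[
h_i=\min\Big\{h_0,\min_{j\ne i}h_{ij}\Big\},\qquad
\sigma_{ij}=\frac{x_j-x_i}{|x_j-x_i|},\qquad c_{ij}=x_i+R_i\sigma_{ij}.
\]
For fixed $i$, the caps $\{h_{ij}<h_0\}$ are disjoint. By \eqref{eq:normals}, an intersection at height $z\le2h_0$ is uniformly transversal, and the component of $n_j$ orthogonal to $\sigma$ is $O(\sqrt z)$. The implicit function theorem shows that $h=h_{ij}$ and $h=h_i$ are Lipschitz, with
\begin{equation}\label{eq:h}
|\partial_th|\le C,\qquad|\nabla_\sigma h|^2\le Ch .
\end{equation}
Since $\cB_j$ lies beyond the tangent plane to $\cB_i$ at $c_{ij}$, we also have
\begin{equation}\label{eq:hlow}
h_{ij}\ge c\,|\sigma-\sigma_{ij}|^2,\qquad\text{and so}\qquad|x-c_{ij}|\le C\sqrt{h_{ij}}\quad\text{if }0\le z\le h_{ij}.
\end{equation}
Let $d(t,x)$ be the distance to the union of the bubbles. Since $B(x,d)$ meets no bubble,
\begin{equation}\label{eq:nearest}
h_i\ge2z\qquad\text{wherever }0<z=d\le h_0/2 .
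\end{equation}

The first lemma shows that the singular part of the viscous force across a gap is a time derivative. Its second estimate is of a type known for rigid bodies \cite{Star}.

\begin{lemma}\label{lem:gap}
The function $\Psi_{ij}=\lambda R_i^2\int_{S^2}\log h_{ij}\dd\sigma$ is bounded in $C^{1/2}([0,T])$. For almost every $t$,
\begin{gather}
\Big|\int_{\{0<z<h_{ij}\}}\frac{\sigma\cdot\bS(u)\sigma}{h_{ij}}\dd x-\Psi_{ij}'\Big|\le C(1+\|\nabla u\|_{L^2}),\label{eq:visc}\\
|(u_i-u_j)(c_{ij})|^2\int_{\{h_{ij}<h_0\}}\frac{\mathrm d\sigma}{h_{ij}}\le C(1+\|\nabla u\|_{L^2}^2).\label{eq:slip}
\end{gather}
\end{lemma}

\begin{proof}
Write $h=h_{ij}$ and $Y=1+\|\nabla u\|_{L^2}$. By \eqref{eq:hlow}, $\int h^{-1/2}\dd\sigma\le C$. The first claim follows from \eqref{eq:h} and the inequality $|\log a-\log b|^2\le|a-b|/\min\{a,b\}$.

Let $w=u-u_i=w_n\sigma+w_\tau$ with $w_\tau\perp\sigma$, and let $w^*(\sigma)=\sup_{0<z\le h}|w|$. Since $w=0$ at $z=0$,
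\begin{equation}\label{eq:wstar}
\int_{S^2}\frac{(w^*)^2}{h}\dd\sigma\le\int_{S^2}\int_0^h|\partial_zw|^2\dd z\dd\sigma\le CY^2 .
\end{equation}
At $z=h<h_0$ we have $w=(u_j-u_i)(c_{ij})+O(\sqrt h)$. This proves \eqref{eq:slip}.

Next,
\[
\sigma\cdot\bS(u)\sigma=\lambda\,\partial_zw_n+\Big(\nu_f-\frac23\mu_f\Big)\frac{\dv_\sigma w_\tau}{R_i+z}+O(1+|w|).
\]
Replacing $R_i+z$ by $R_i$, here and in the volume element, changes the integral in \eqref{eq:visc} by $O(Y)$. The remainder $O(1+|w|)$ contributes $O(Y)$. Integration by parts on $S^2$ gives
\[
\int_{S^2}\frac1h\int_0^h\dv_\sigma w_\tau\dd z\dd\sigma
=\int_{S^2}\frac{\nabla_\sigma h}{h}\cdot\Big(\frac1h\int_0^hw_\tau\dd z-w_\tau|_{z=h}\Big)\dd\sigma,
\]
which is $O(Y)$ by \eqref{eq:h} and \eqref{eq:wstar}. There remains $\lambda R_i^2\int h^{-1}w_n|_{z=h}\dd\sigma$. The set $\{h=h_0\}$ contributes $O(Y)$. Elsewhere the surface $z=h$ is transported by $u=u_j$, which means that
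\[
w_n=\partial_th+(\omega_i\times\sigma)\cdot\nabla_\sigma h+\frac{w_\tau\cdot\nabla_\sigma h}{R_i+h}-\frac{\dot R_i}{R_i}h .
\]
Divide by $h$ and integrate. The second term gives $0$, because $\omega_i\times\sigma$ is divergence-free on $S^2$. The last two give $O(Y)$. After multiplication by $\lambda R_i^2$, the first gives $\Psi_{ij}'+O(1)$.
\end{proof}

Fix intervals $I\Subset I'\Subset(0,T)$. We call bubble $i$ \emph{free} if its distance to $\partial\Omega_\delta$ exceeds $h_0$ throughout $I'$. It may be arbitrarily close to other bubbles.

\begin{lemma}\label{lem:layer}
Let bubble $i$ be free and let $F,L\ge1$. Let $\vartheta>0$ be Lipschitz on $\overline{I'}\times S^2$, with $|\partial_t\vartheta|\le L$ and $|\nabla_\sigma\vartheta|^2\le LF\vartheta$. Then, with $k=\min\{h_i,\vartheta\}$,
\[
\int_I\Big(\partial_{R_i}W+\int_{\{0<z<k\}}\frac{p+\rho(u\cdot\sigma)^2}{k}\dd x\Big)\dd t
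\le C_L\Big[F+\Big(\int_{I'}\int_{S^2}\frac{\mathrm d\sigma\dd t}{\vartheta}\Big)^{1/2}\Big].
\]
\end{lemma}

\begin{proof}
Take $0\le\chi\in C_c^\infty(I')$ equal to $1$ on $I$. Use in \eqref{eq:mom-delta} the shrinking field
\[
\varphi=-\chi\,\frac{x-x_i}{R_i}\quad\text{in }\cB_i,\qquad
\varphi=-\chi\Big(1-\frac zk\Big)_+\sigma\quad\text{outside }\cB_i .
\]
It vanishes on the other bubbles, and it is Lipschitz because the gaps are positive for fixed $\delta$. The right-hand side of \eqref{eq:mom-delta} is $-\int\chi\,\partial_{R_i}W$. The bubble and gravity terms are bounded. In the layer $\{0<z<k\}$ we have $\dv\varphi=\chi/k+O(1)$, and
\begin{align*}
\rho u\cdot(\partial_t+u\cdot\nabla)\varphi
&\ge\frac{\chi\rho}{k}\Big[(u\cdot\sigma)^2-C|u\cdot\sigma|\big(1+|\nabla_\sigma k|(1+|u|)\big)\Big]-C\rho(1+|u|^2)\\
&\ge\frac\chi k\Big[\frac12\rho(u\cdot\sigma)^2-C\rho\Big]-CF\rho(1+|u|^2).
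\end{align*}
We absorb $C\rho\le p/2+C'$, using $\int_{\{0<z<k\}}k^{-1}\dd x\le C$.

It remains to estimate the viscous term. In the fluid, write
\[
\nabla\varphi=\chi\sum_{j\ne i}\one_{\{0<z<h_{ij}\}}\frac{\sigma\otimes\sigma}{h_{ij}}+\Xi .
\]
Since the caps are disjoint, the sum differs from $\one_{\{0<z<h_i\}}\sigma\otimes\sigma/h_i$ by a bounded function. Along a ray on which $k=h_i$, \eqref{eq:h} gives $\int|\Xi|^2\dd z\le C$. Along a ray on which $k=\vartheta<h_i$, we get $\int|\Xi|^2\dd z\le C(F+1/\vartheta)$. The contribution of $\Xi$ is thus controlled by the Cauchy--Schwarz inequality. By \eqref{eq:visc}, the sum contributes $-\sum_j\int\chi'\Psi_{ij}\dd t+O(1)=O(1)$.
\end{proof}

The choice $\vartheta=s\le h_0$, $F=1$ gives
\begin{equation}\label{eq:thin}
\int_I\int_{\{0<z<\min\{h_i,s\}\}}p\le C\sqrt s .
\end{equation}
A sparse part of this layer satisfies a better bound.

\begin{corollary}\label{cor:sparse}
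Let bubble $i$ be free, $F,L\ge1$ and $0<s\le F^{-2}$. Given at most $F^5$ points $(t_a,\sigma_a)$, let
\[
Z=\bigcup_a\Big\{t\in I,\ \ |t-t_a|\le Ls,\ \ |\sigma-\sigma_a|\le L\sqrt{s/F},\ \ 0<z<\min\{h_i,Ls\}\Big\}.
\]
Then $\iint_Z\big(p+\rho(u\cdot\sigma)^2\big)\le C_LFs$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:layer}, with $4L$ in place of $L$, to
\[
\vartheta=L\min\Big\{F^{-2},\ s+\min_a\big(|t-t_a|+F|\sigma-\sigma_a|^2\big)\Big\}.
\]
On $Z$ we have $z<k\le C_Ls$. The integral of $(|t-t_a|+F|\sigma-\sigma_a|^2)^{-1}$ over the set where this function exceeds $F^2$ is at most $CF^{-3}$. Hence $\iint\vartheta^{-1}\le CF^2+CF^5F^{-3}\le CF^2$.
\end{proof}

\subsection{An anisotropic determinant estimate}

The next lemma is Serre's optimal transport argument \cite{Serre}, with an error term in divergence form.

\begin{lemma}\label{lem:CI}
Let $N\in\{2,3\}$ and $0<\eps<1/2$. Let $A,G,f$ be smooth and supported in a fixed ball of $\R^N$. Assume that $A$ is symmetric and positive semidefinite, and that $\dv A=\dv G+f$. Then
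\[
\int(\det A)^{\frac1{N-1}}\le C_\eps\big(\|f\|_{L^1}+\|G\|_{H^{1/2+\eps}}\big)^{\frac N{N-1}} .
\]
\end{lemma}

\begin{proof}
Let $w=(\det A)^{1/(N-1)}$, and assume $Y=\int w>0$. By the theorems of Brenier and McCann \cite{Bre,McC}, there is a convex $1$-Lipschitz function $\phi$ on $\R^N$ whose gradient sends $w/Y$ to the uniform probability on the unit ball, and the absolutely continuous part of $\nabla^2\phi$ has determinant $|B(0,1)|\,w/Y$ almost everywhere on $\{w>0\}$. The singular part is positive semidefinite. The arithmetic--geometric mean inequality gives
\[
cY^{1-1/N}\le\int A:\nabla^2\phi=-\int(f+\dv G)\cdot\nabla\phi .
\]
Let $v=\zeta\nabla\phi$, where $\zeta$ is a cutoff equal to $1$ on the fixed ball. By convexity, $v$ is bounded in $L^\infty\cap BV$. Thus $\|v(\cdot+y)-v\|_{L^2}^2\le C|y|$, and $v$ is bounded in $H^{1/2-\eps}$. Duality concludes the proof.
\end{proof}

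Let $\eps>0$ be small; it will be fixed in terms of $\gamma$. For $0<r<1$ we write
\[
X\lessapprox Y\quad\text{if}\quad X\le Cr^{-C_0\eps}Y,\quad\text{where $C_0$ depends only on $\gamma$}.
\]
We use the weakly continuous representative of $\rho$. For $M\ge r^{1+\eps}$, define the heavy set and the kinetic energy it carries:
\[
\cH_{r,M}=\Big\{(t,x):\int_{B(x,r)}\rho(t)\ge M\Big\},\qquad
\cK_{r,M}(Z)=\iint_{Z\cap\cH_{r,M}}\rho|u|^2 .
\]
Let $\zeta$ be a cutoff between $B(x,r)$ and $B(x,2r)$. By the continuity equation and \eqref{eq:bounds}, the function $(\int\rho\zeta^2)^{1/2}$ is $C/r$-Lipschitz in time. Put $\tau=cr^{(3+\eps)/2}$, with $c$ small. If $(t,x)\in\cH_{r,M}$, then $B(x,2r)$ contains a mass at least $M/4$ at all times within $\tau$ of $t$. H\"older's inequality gives
\begin{equation}\label{eq:persist}
\int_{B(x,2r)}p(t')\ge cP\quad\text{for }|t'-t|\le\tau,\qquad\text{where }P=M^\gamma r^{3-3\gamma}.
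\end{equation}

An \emph{$(s,\ell)$-box} is a set which, after a translation in space-time and a rotation in space, has the form
\[
Q=[-s,s]\times\big([-\ell,\ell]^2\times[-s,s]\big).
\]
Let $e_3$ be its short spatial direction, and let $2Q$ and $3Q$ be its concentric dilates.

\begin{lemma}\label{lem:box}
Let $2r\le s\le\ell\le\sqrt s$, and let $Q$ be an $(s,\ell)$-box such that $3Q$ lies in the fluid region with $0<t<T$. Set
\[
\cE_Q=\iint_{3Q}\Big(\frac{\rho|u|^2}{\ell^2}+\frac{\rho(u\cdot e_3)^2+\rho+p}{s^2}\Big)+\frac\ell s\|\nabla u\|_{L^2(3Q)} .
\]
Then
\begin{equation}\label{eq:box}
P\,\cK_{r,M}(Q)\lessapprox\min\big\{r^{3/4}s^{1/2}\ell\,\cE_Q^{3/2},\ \ r^{1/2}s\,\ell\,\cE_Q^{2}\big\}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: rescaling.} Let $D=\operatorname{diag}(\ell,\ell,s)$, $(t,x)=(s\hat t,D\hat x)$ and $J=s^2\ell^2$. Define
\[
\hat\rho=Js^{-2}\rho,\qquad\hat u=sD^{-1}u,\qquad\hat\Pi=JpD^{-2},\qquad
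\hat\bS=JD^{-1}\bS(u)D^{-1},\qquad\hat f=-J\rho D^{-1}g .
\]
For a constant vector $v$ with $|v|\le1$, put $w=\hat u-v$. On $(-3,3)^4$, the two equations \eqref{eq:NS} give
\begin{equation}\label{eq:gal}
(\partial_{\hat t}+v\cdot\nabla)(\hat\rho w)+\dv\big(\hat\rho\,w\otimes w+\hat\Pi-\hat\bS\big)=\hat f .
\end{equation}
The $L^1$ norms of $\hat\rho$, $\hat\rho|w|^2$, $\hat\Pi$ and $\hat f$, and the $L^2$ norm of $\hat\bS$, are all at most $C\cE_Q$.

\emph{Step 2: integration along lines.} For a compactly supported function $\Phi$, let $\Phi_v(\hat y)=\int\Phi(\hat t,\hat y+\hat tv)\dd\hat t$. Its Fourier transform at $\xi$ is the space-time transform of $\Phi$ at $(-v\cdot\xi,\xi)$. Integrating first in the component of $v$ along $\xi$ gives the averaging estimate (compare \cite{GLPS})
\[
\int_{|v|\le1}\|\Phi_v\|_{\dot H^{1/2}}^2\dd v\le C\|\Phi\|_{L^2}^2 .
\]
Let $0\le\zeta\in C_c^\infty((-3,3)^4)$ equal $1$ on $[-2,2]^4$. We can choose $v$ so that both $(\zeta\hat\bS)_v$ and $(\zeta\hat\bS)_{-v}$ have $H^{1/2}$ norm at most $C\cE_Q$. Multiply \eqref{eq:gal} by $\zeta$ and integrate along lines. Then
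\[
A=\big(\zeta(\hat\rho\,w\otimes w+\hat\Pi)\big)_v,\qquad G=(\zeta\hat\bS)_v
\]
satisfy $\dv A=\dv G+f$, with $\|f\|_{L^1}\le C\cE_Q$.

Convolve this equation with the kernel that corresponds to $\eta_{10r}$ in the variable $y=D\hat y$. The supports stay in a fixed ball. All scales of the kernel are at least $r$, so the mollified $G$ has $H^{1/2+\eps}$ norm at most $Cr^{-\eps}\cE_Q$. With $V=Dv/s$, the mollified $A$ equals $(\det D)D^{-1}\bar A(D\hat y)D^{-1}$, where
\[
\bar A(y)=\iint\eta_{10r}(y-x+tV)\,\zeta\,\big[\rho(u-V)\otimes(u-V)+p\Id\big]\dd x\dd t .
\]
Let $\bar A'$ be the $\{1,3\}$ block of $\int\bar A\dd y_2$. Integration in $\hat y_2$ preserves the divergence equation for this block. It also preserves the bounds on $f$ and $G$, because the supports are bounded. Lemma~\ref{lem:CI} with $N=3$ and $N=2$ gives
\begin{equation}\label{eq:dets}
\int(\det\bar A)^{1/2}\dd y\lessapprox s^{1/2}\ell\,\cE_Q^{3/2},\qquad
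\int\det\bar A'\dd y_1\dd y_3\lessapprox s\ell\,\cE_Q^2 .
\end{equation}

\emph{Step 3: lower bounds.} Divide $y$-space into cubes $\Gamma_j$ of side $r$. Let $Z_j$ be the set of $(t,x)\in Q\cap\cH_{r,M}$ with $x-tV\in\Gamma_j$, and discard the empty $Z_j$. Let $\tau_j\ge\tau$ be the measure of the $\tau$-neighbourhood of the time projection of $Z_j$. Put
\[
\mathbb K_j=\iint_{Z_j}\rho(u-V)\otimes(u-V),\qquad
k_j=\iint_{Z_j}\rho\min\{|u|^2,|u-V|^2\}.
\]
Then $k_j\le\tr\mathbb K_j$, and $k_j\le C\tau_j$ by \eqref{eq:bounds}.

Since $|V|\le\ell/s\le r^{-1/2}$, we have $|V|\tau\le r$. Hence, if $(t,x)\in Z_j$, $|t'-t|\le\tau$ and $|x'-x|\le2r$, then $(t',x')\in2Q$ and $x'-t'V$ is within $5r$ of every point of $\Gamma_j$. By \eqref{eq:persist},
\[
\bar A\ge cr^{-3}(\mathbb K_j+P\tau_j\Id)\quad\text{on }\Gamma_j .
\]
For a positive semidefinite $N\times N$ matrix, $\det(\mathbb K+a\Id)\ge a^{N-1}\tr\mathbb K$. Since $\tau_j\ge c(\tau k_j)^{1/2}$, we get
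\[
\int(\det\bar A)^{1/2}\ge cr^{-3/2}P\sum_j\tau_jk_j^{1/2}\ge cr^{-3/2}P\tau^{1/2}\sum_jk_j .
\]
Summing first over the cubes in each column parallel to the $y_2$ axis, we get in the same way
\[
\int\det\bar A'\ge cr^{-2}P\tau\sum_j\big((\mathbb K_j)_{11}+(\mathbb K_j)_{33}\big).
\]
The indices $1$ and $2$ can be exchanged. Comparing with \eqref{eq:dets}, we obtain \eqref{eq:box} with $\sum_jk_j$ in place of $\cK_{r,M}(Q)$. The same holds for $-v$. At each point one of $|u\pm V|$ is at least $|u|$, so adding the two estimates finishes the proof.
\end{proof}

\begin{proposition}\label{prop:interior}
Let $\gamma>9/8$, and let $\cC\Subset\cC'$ be cylinders in the fluid region with $0<t<T$. Then $\one_\cC\rho|u|$ is bounded in $L^2H^{-1+\theta}$ for some $\theta=\theta(\gamma)>0$.
\end{proposition}

\begin{proof}
Cover $\cC$ by boxes of a fixed size $s=\ell$. For small $r$, the first bound in \eqref{eq:box} gives $M\cK_{r,M}(\cC)\lessapprox M^{1-\gamma}r^{3\gamma-9/4}$. Sum over $M=2^jr^{1+\eps}$, $j\ge0$. Since $2\gamma-9/4>0$, for small $\eps$ we obtain
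\[
\iint_\cC\rho|u|^2(t,x)\int_{B(x,r)}\rho(t,y)\dd y\dd x\dd t\le Cr^{1+\eps}+Cr^{1+(2\gamma-9/4)-C_0\eps}\le Cr^{1+\eps}.
\]
Let $f=\one_\cC\rho|u|$. Since $2|u(x)||u(y)|\le|u(x)|^2+|u(y)|^2$, the same bound holds for $\int\iint_{|x-y|<r}f(t,x)f(t,y)$. Now
\[
\|f\|_{\dot H^{-1+\theta}}^2=c\iint f(x)f(y)|x-y|^{-1-2\theta}\dd x\dd y ,
\]
and a dyadic sum in $r$ gives the result with $\theta=\eps/4$.
\end{proof}

\subsection{Higher integrability up to the interface}

\begin{proposition}\label{prop:interface}
Let $\gamma>19/16$. Let $\cC\Subset\cC'\subset I\times\Omega_\delta$ be cylinders such that every bubble meeting $\cC'$ is free. Then, for some $\alpha=\alpha(\gamma)>0$ and all small $s$,
\[
\iint_\cC(\rho|u|^2)^{1+\alpha}\le C,\qquad\iint_{\cC\cap\{d<s\}}p\le C\sqrt s .
\]
\end{proposition}

\begin{proof}
The pressure bound follows from \eqref{eq:nearest} and \eqref{eq:thin}. Take $M=r^{1+\eps}$, so that $P^{-1}\lessapprox r^{2\gamma-3}$, and write $\cH_r$ and $\cK_r$. We shall prove that, for small $\eps$,
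\begin{equation}\label{eq:key}
\cK_r(\cC)\le Cr^{\eps/2}.
\end{equation}
It suffices to treat small $r$. Let $A$ be a large constant, fixed in Step 3.

\emph{Step 1: the region $d\ge r^{2\eps}$.} This part of $\cC$ is covered by $Cr^{-8\eps}$ boxes with $s=\ell=cr^{2\eps}$, whose triples lie in the fluid. Each has $\cE_Q\lessapprox1$. By \eqref{eq:box}, their total contribution is $\lessapprox r^{2\gamma-9/4}$.

\emph{Step 2: the region $d<2Ar$.} Among the times at which $\cC\cap\cH_r\cap\{0<d<2Ar\}$ is nonempty, choose a maximal $2\tau$-separated family $t_1,\dots,t_N$, with corresponding points $y_a$. The contribution of the region is at most $CN\tau$.

The cylinders $\{|t-t_a|<\tau\}\times B(y_a,2r)$ are disjoint. By \eqref{eq:persist}, the integral of $p$ over their union is at least $cNP\tau$. Put $F=r^{-1/3}$. Then $N\le C/\tau\le F^5$ and $r\le F^{-2}$. Assign each fluid point of these cylinders to a nearest bubble. By \eqref{eq:nearest}, the points assigned to one bubble lie in a set $Z$ as in Corollary~\ref{cor:sparse}, with $s=r$ and a fixed $L$. Hence $NP\tau\le Cr^{2/3}$, and the contribution is $\lessapprox r^{2\gamma-7/3}$.

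\emph{Step 3: cells in the intermediate region.} The rest of $\cC$ is covered by $C\log(1/r)$ shells
\[
\Sigma=\cC\cap\{As\le z=d<(A+c)s\},\qquad2r\le s\le r^{2\eps},
\]
where $z$ refers to a free bubble $i$ and $c$ is a small constant. Fix one shell. For $F=1,4,16,\dots$ with $F\le s^{-1/2}$, set
\[
\ell=\sqrt{s/F},\qquad\text{so that }s\le\ell\le\sqrt s .
\]
Divide time into intervals of length $cs$. Take nested partitions of $S^2$ into pieces of diameter at most $c\ell$ and area comparable to $\ell^2$, by projecting dyadic partitions of the faces of a cube. The products divide $\Sigma$ into \emph{cells of generation $F$}. There are at most $Cs^{-1}\ell^{-2}=CFs^{-2}$ of them. In the last generation this number is at most $CF^5$.

In a nonempty cell choose a point $(t_Q,z_Q,\sigma_Q)$. Let $Q$ be an $(s,\ell)$-box centred there, with $e_3=\sigma_Q$. The bubble velocities are bounded and $\ell^2\le s$. Hence $Q$ contains the cell if $c$ is small, and on $3Q$,
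\[
|z-z_Q|\le C_1s,\qquad|\sigma-\sigma_Q|\le C_1\ell,\qquad
\sqrt{h_i}\ge\sqrt{2z_Q-C_1s}-C_1\sqrt s .
\]
The last inequality uses \eqref{eq:h} and \eqref{eq:nearest}. The constant $C_1$ does not depend on $A$. We fix $A$ so large that these inequalities imply
\[
0<z<\min\{h_i,2As\}\quad\text{on }3Q .
\]
In particular, $3Q$ lies in the fluid. Within one generation the boxes $3Q$ have bounded overlap.

\emph{Step 4: there are few rich cells.} Call a cell of generation $F$ \emph{rich} if its $\cK_r$-measure is at least $r^\eps F^{-5}$. By \eqref{eq:bounds}, every cell has measure at most $Cs$. So a rich cell can exist only if
\begin{equation}\label{eq:rich}
sF^5\ge cr^\eps .
\end{equation}
Since $s\le r^{2\eps}$, no cell of generation $1$ is rich.

We claim that generation $F$ has fewer than $F^5$ rich cells. Otherwise, select exactly $F^5$ of them. Corollary~\ref{cor:sparse} applies to the union of their boxes $3Q$. On $3Q$ we have $\rho(u\cdot e_3)^2\le2\rho(u\cdot\sigma)^2+C\ell^2\rho|u|^2$ and $\rho\le C(1+p)$. Using bounded overlap, and the Cauchy--Schwarz inequality for the viscous terms, we find
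\[
\sum_Q\cE_Q\le C\Big(\frac1{\ell^2}+\frac{\ell^2}{s^2}+\frac Fs+F^5\ell^2+\frac{F^{5/2}\ell}{s}\Big)\le\frac{CF}s .
\]
The last inequality holds because $\ell^2=s/F$ and $1\le F\le s^{-1/2}$. One selected box therefore has $\cE_Q\le CF^{-4}s^{-1}$. The geometric mean of the two bounds in \eqref{eq:box} gives
\[
r^\eps F^{-5}\le\cK_r(Q)\lessapprox r^{2\gamma-3}\,r^{5/8}s^{3/4}\ell\,\cE_Q^{7/4}
\le Cr^{2\gamma-19/8}F^{-5}(sF^5)^{-1/2}.
\]
With \eqref{eq:rich}, this yields $1\lessapprox r^{2\gamma-19/8}$. Since $\gamma>19/16$, this is false for small $\eps$ and $r$. The claim follows.

Every point of $\Sigma$ lies either in a non-rich cell of the last generation, or in a rich cell whose parent is not rich. Cells of the first kind have total measure at most $Cr^\eps$. A cell of the second kind has measure at most $4^5r^\eps F^{-5}$, so by the claim these cells contribute at most $Cr^\eps$ per generation. Summing over generations and shells gives $Cr^\eps\log^2(1/r)$. The exponents $2\gamma-9/4$ and $2\gamma-7/3$ of Steps 1 and 2 are positive. This proves \eqref{eq:key}.

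\emph{Step 5: higher integrability.} We use Adams' trace inequality \cite[Theorem 7.2.2]{AH}: if a measure satisfies $\mu(B(x,r))\le Lr^{1+\eps}$ for all balls of $\R^3$, then $\int|v|^{2+2\eps}\dd\mu\le CL\|\nabla v\|_{L^2}^{2+2\eps}$ for $v\in H^1(\R^3)$.

Let $\cC_j=\cC\setminus\bigcup_{k\ge j}\cH_{2^{-k}}$. At each time the measure $\one_{\cC_j}\rho\dd x$ satisfies this condition with $L=C2^{j(1+\eps)}$. By \eqref{eq:key} and \eqref{eq:bounds}, for $U\ge1$,
\begin{align*}
\iint_{\cC\cap\{|u|>U\}}\rho|u|^2
&\le C2^{-j\eps/2}+C\int_0^T\min\big\{1,\ 2^{j(1+\eps)}U^{-2\eps}\|\nabla u\|_{L^2}^{2+2\eps}\big\}\dd t\\
&\le C2^{-j\eps/2}+C2^jU^{-2\eps/(1+\eps)} .
\end{align*}
Choosing $2^j$ comparable to $U^{\eps/2}$ bounds this by $CU^{-\eps^2/4}$. Hence $\iint_\cC\rho|u|^{2+b}\le C$ with $b=\eps^2/8$. Finally write
\[
\rho|u|^2=(\rho|u|^{2+b})^{\frac2{2+b}}\rho^{\frac b{2+b}} .
\]
H\"older's inequality gives the result, with $\frac1{1+\alpha}=\frac{2+b/\gamma}{2+b}<1$.
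\end{proof}

\section{Proof of the main result}\label{sec:main}

Let $\delta\to0$ in Proposition~\ref{prop:delta}, along a diagonal subsequence in $T$. By \eqref{eq:bounds}, the centres and radii converge locally uniformly, $u_i^\delta\rightharpoonup u_i$ weakly-$*$ in $L^\infty(0,T;\cS)$, and $u_\delta\rightharpoonup u$ in $L^2(0,T;H^1_0(\Omega))$. The limiting open balls are disjoint, lie in $\Omega$, and satisfy (a). The relation \eqref{eq:ui} and the identity $u=u_i$ in $\cB_i$ pass to the limit.

Let $\cO$ be the open space-time fluid region of the limit. Its compact subsets lie in the approximate fluid region for small $\delta$, and $\rho_\delta\to0$ almost everywhere outside $\cO$. By Proposition~\ref{prop:interior}, we may apply Proposition~\ref{prop:compact}. In particular, \eqref{eq:ren} holds. The energy is a convex function of density and momentum, and the piecewise constant viscosities converge almost everywhere. The energy inequality therefore follows by lower semicontinuity. Thus the limit is a bounded energy motion.

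Let $\varphi\in\cT$. It is admissible in \eqref{eq:mom-delta} for small $\delta$. Moreover, there is $s_0>0$ such that, for small $\delta$:
\begin{itemize}
\item $\varphi_i(t)=0$ whenever $\cB_i^\delta(t)$ is within distance $s_0$ of $\partial\Omega_\delta$;
\item $\varphi_i(t)=\varphi_j(t)$ whenever $\cB_i^\delta(t)$ and $\cB_j^\delta(t)$ are within distance $s_0$ of each other.
\end{itemize}
In the second case, the derivative of the logarithm of the gap along $\varphi$ is $\frac13\dv\varphi_i$. Hence the right-hand side of \eqref{eq:mom-delta} is $O(c_\delta)$, and it tends to $0$.

Along a subsequence,
\[
\rho_\delta u_\delta\otimes u_\delta+p_\delta\Id\rightharpoonup\rho u\otimes u+p\Id+\mathbb M,\qquad
\int_{\cB_i^\delta}\rho_i^\delta|u_i^\delta|^2\rightharpoonup\int_{\cB_i}\rho_i|u_i|^2+\mathfrak e_i(t),
\]
respectively as measures on $[0,\infty)\times\Omega$ and weakly-$*$ in $L^\infty(0,T)$. Convexity gives $\mathfrak e_i\ge0$. By Proposition~\ref{prop:compact} and the $L^\infty L^1$ bound, $\mathbb M$ is the restriction of the limiting measure to the moving spheres, and it does not charge $\{t=0\}$. In particular it is positive semidefinite. On the spheres, the symmetric part of $\nabla\varphi$ is $\frac13\dv\varphi\,\Id$. All other terms of $\cN_\delta(\varphi)$ converge, and we obtain
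\begin{equation}\label{eq:defect}
\cN(\varphi)=-\frac13\iint\dv\varphi\dd(\tr\mathbb M)-\frac13\sum_i\int_0^\infty\mathfrak e_i\dv\varphi_i\dd t .
\end{equation}
This proves (c). For (b) we need one more lemma.

\begin{lemma}\label{lem:cluster}
Let $t_0>0$, and let $\mathsf C$ be a cluster of the limit at time $t_0$ which is not jammed and does not touch $\partial\Omega$. Let $\mathsf J$ be its set of touching pairs $i<j$. There is an open interval $I\ni t_0$ such that $u_i^\delta\to u_i$ in $L^2(I_{\mathsf J};\cS)$ for $i\in\mathsf C$. Here $I_{\mathsf J}$ is the set of times in $I$ at which all pairs of $\mathsf J$ touch in the limit.
\end{lemma}

\begin{proof}
Take $h_0$ and $I\Subset I'$ small, so that the bubbles of $\mathsf C$ are free for small $\delta$.

\emph{Step 1: the no-sliding conditions are independent.} For a configuration close to the limiting one at $t_0$, consider the linear map
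\[
\mathsf B:\ (\psi_i)_{i\in\mathsf C}\in\cS^{\mathsf C}\longmapsto\big(\sigma_{ij}\times(\psi_i-\psi_j)(c_{ij})\big)_{(i,j)\in\mathsf J}.
\]
Its rank is at most $2|\mathsf J|$. We show that equality holds for the limiting configuration at $t_0$. The tangential parts of the fields of $\cS$ on a sphere are exactly its conformal Killing fields. In a stereographic coordinate these are the complex polynomials of degree at most two, so they take arbitrary values at any three distinct points. Since $\mathsf C$ is not jammed, every nonempty subset has a member touching at most three others of the subset. We can thus order $\mathsf C$ so that each bubble touches at most three earlier ones. Choosing the $\psi_i$ in this order realizes any tangential differences.

The rank is therefore constant near this configuration. So $\ker\mathsf B$ has a basis depending smoothly on the centres and radii. Evaluate an element of this basis along the approximate configurations. After shrinking $I$, this gives fields $\psi_i(t)$ which are Lipschitz on $I$, uniformly in $\delta$. We claim that
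\[
y_\delta(t)=\sum_{i\in\mathsf C}\int_{\cB_i^\delta}\rho_i^\delta u_i^\delta\cdot\psi_i
\]
is precompact in $L^1(I)$.

\emph{Step 2: proof of the claim.} Cover the closed cluster at time $t_0$ by finitely many small balls. Each of them either meets only one closed bubble, or is centred at a contact point and meets only the two bubbles concerned. We arrange that each contact point lies in only one of these balls. Take a smooth subordinate partition of unity $(\zeta_a)$ near the cluster, and shrink $I$ if necessary. We omit the index $\delta$.

In a ball of the first kind, set $\varphi^a=\psi_i$. In a ball of the second kind, using the coordinates of bubble $i$ and $h=h_{ij}$, set
\[
\varphi^a=\psi_j+\min\{1,(1-z/h)_+\}\,(\psi_i-\psi_j).
\]
The ball is taken so small that $h=h_i$ in it. For $s>0$, the field $\varphi=(1-d/s)_+\sum_a\zeta_a\varphi^a$ equals $\psi_i$ on $\cB_i$ for $i\in\mathsf C$, and vanishes on the other bubbles. For fixed $s$, its derivatives are bounded uniformly in $\delta$, except in the gaps $\{0<z<h\}$.

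In such a gap, the condition $\mathsf B\psi=0$ and \eqref{eq:hlow} give $\psi_i-\psi_j=\alpha_{ij}(t)\sigma+O(\sqrt h)$, with $\alpha_{ij}$ uniformly Lipschitz. By \eqref{eq:h},
\[
\nabla\varphi=-\alpha_{ij}\frac{\sigma\otimes\sigma}h+O_s(h^{-1/2}),\qquad
|\rho u\cdot(\partial_t+u\cdot\nabla)\varphi|+|p\dv\varphi|
\le C_s\Big(\frac{1+p+\rho(u\cdot\sigma)^2}h+\rho|u|^2\Big).
\]
Lemma~\ref{lem:layer} with $\vartheta=h_0$ bounds the last expression in $L^1$. With \eqref{eq:Wsign}, it also bounds $W_i[\psi_i]$ in $L^1(I)$. The function $h^{-1/2}$ is bounded in $L^2$ of the gap, and the singular viscous term is given by \eqref{eq:visc}. Testing \eqref{eq:mom-delta} with $\varphi$ times a function of time therefore shows that
\[
y_\delta+\int\rho u\cdot\varphi\dd x-\sum_{(i,j)\in\mathsf J}\alpha_{ij}\Psi_{ij}
\]
is bounded in $BV(I)$ for fixed $s$. The last sum is bounded in $C^{1/2}$. The fluid integral is at most $Cs^{(\gamma-1)/(2\gamma)}$, uniformly in $\delta$, because $\{0<d<s\}$ has volume $O(s)$. Letting $s\to0$ proves the claim.

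\emph{Step 3: conclusion.} On $I_{\mathsf J}$, the approximate gaps of the pairs of $\mathsf J$ tend to $0$ uniformly. By \eqref{eq:h}, $h_{ij}\le o(1)+C|\sigma-\sigma_{ij}|^2$ there. So the integral in \eqref{eq:slip} tends to infinity uniformly, and $\mathsf B(u_i^\delta)\to0$ in $L^2(I_{\mathsf J})$. An element of $\cS^{\mathsf C}$ is determined by its image under $\mathsf B$ and its scalar products with a basis of $\ker\mathsf B$, through a linear map that depends continuously on the configuration. Hence $(u_i^\delta)$ is precompact in $L^1(I_{\mathsf J})$. It is also bounded in $L^\infty$ and converges weakly, which proves the lemma.
\end{proof}

We can now prove (b). Let $\gamma>19/16$ and $t_0>0$, and consider a cluster of the limit at time $t_0$. If it touches $\partial\Omega$, then $\varphi_i=0$ near $t_0$ for all its bubbles, and it does not contribute to \eqref{eq:defect} near $t_0$.

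Otherwise its bubbles are free near $t_0$, for small $h_0$ and $\delta$. Proposition~\ref{prop:interface} then applies in a small cylinder $\cC$ around any point of their spheres. It gives, uniformly in $\delta$,
\[
\iint_{\cC\cap\{d_\delta<s\}}\big(\rho_\delta|u_\delta|^2+3p_\delta\big)\le C\big(s^{\frac\alpha{1+\alpha}}+s^{\frac12}\big),
\]
where $d_\delta$ is the distance to the approximate bubbles. Letting $\delta\to0$ and then $s\to0$ shows that $\mathbb M=0$ near this point. Hence the first term on the right of \eqref{eq:defect} vanishes for every $\varphi\in\cT$, whether or not there is jamming.

For the second term, note that there are finitely many pairs $(\mathsf C,\mathsf J)$. For each of them, the times $t_0$ to which Lemma~\ref{lem:cluster} applies are covered by countably many of the sets $I_{\mathsf J}$. Thus $\mathfrak e_i(t)=0$ at almost every time at which the cluster of bubble $i$ is not jammed and does not touch $\partial\Omega$. At almost every other time, $\dv\varphi_i(t)=0$ for the test functions in (b). Therefore $\cN(\varphi)=0$, and Theorem~\ref{thm:main} is proved. \qed

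\end{document}
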